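\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\KTZero}{$\mathrm{KT}_0$}
\newcommand{\KTOne}{$\mathrm{KT}_1$}

\title{A Square-Root Time-Message Trade-Off in Distributed Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast global problems can be solved with few messages in the synchronous CONGEST model when nodes know their neighbors' identifiers (the \KTOne{} model). Let $n$, $m$, and $D$ be the number of nodes, the number of edges, and the diameter of the network. For $\delta\in[0,1]$, Gmyr and Pandurangan (DISC 2018) use $\tO(\min\{m,n^{1+\delta}\})$ messages and $\tO(n^{1-\delta})$ rounds to build a sparse spanning subgraph, called a \emph{danner}, of diameter $D+\tO(n^{1-\delta})$. Izumi, Kitamura, and Masuzawa (2026) improved this trade-off, but with $\tO(n)$ messages their time bound is still linear in $n$.

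With the same message bound and in $\tO(n^{(1-\delta)/2})$ rounds, we build a danner of diameter $D+\tO(\min\{\sqrt{Dn^{1-\delta}},\,n^{1-\delta}\})$. This has the following consequences, all with high probability.
\begin{enumerate}
\item \textbf{Leader Election, Broadcast, and Spanning Tree.} These take $\tO(D+\sqrt{Dn^{1-\delta}})$ rounds with $\tO(\min\{m,n^{1+\delta}\})$ messages. In particular, $\tO(n)$ messages suffice for $\tO(\sqrt{nD})$ rounds.
\item \textbf{MST and Connectivity.} These take $\tO(\sqrt{nD})$ rounds with $\tO(n)$ messages, or the optimal $\tO(D+\sqrt n)$ rounds with $\tO(\min\{m,nD,n^{3/2}\})$ messages. On networks of polylogarithmic diameter, MST can thus be solved with near-optimal time and messages simultaneously. The best previous time-optimal algorithm for such networks uses $\tO(n^{4/3})$ messages.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

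A distributed algorithm is judged by the number of rounds it takes and the number of messages it sends. It is \emph{singularly optimal} if it minimizes both at once, up to polylogarithmic factors~\cite{PRS}. What can be achieved depends on the initial knowledge of the nodes. In the \KTZero{} model, where a node knows nothing about its neighbors, the basic global problems are settled. Leader election, broadcast, and spanning tree (ST) construction take $O(D)$ rounds and $\tO(m)$ messages~\cite{KPPRT}. Minimum spanning tree (MST) construction takes $\tO(D+\sqrt n)$ rounds and $\tO(m)$ messages~\cite{PRS,Elkin}. These bounds are tight.\footnote{The notation $\tO$ suppresses factors polylogarithmic in $n$. An event holds with high probability (w.h.p.) if it fails with probability at most $n^{-b}$, for a constant $b$ that can be chosen in advance.}

In the \KTOne{} model a node also knows the identifiers of its neighbors. King, Kutten, and Thorup~\cite{KKT} showed that $\tO(n)$ messages then suffice for all of these problems, with a running time of $\tO(n)$. Gmyr and Pandurangan~\cite{GP} obtained a trade-off by first building a sparse spanning subgraph of small diameter, which they named a \emph{danner}. With $\tO(n^{1+\delta})$ messages, they solve leader election, broadcast, and ST in $\tO(D+n^{1-\delta})$ rounds, and MST in the same time if $\delta\le 1/2$. Ghaffari and Kuhn~\cite{GK} independently obtained closely related results.

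The best bound to date is due to Izumi, Kitamura, and Masuzawa~\cite{IKM}. For $0\le\eta\le\delta\le1/2$, they solve leader election, broadcast, and ST with $\tO(\min\{m,n^{1+\delta}\})$ messages in
\begin{equation}\label{eq:IKM}
\tO\bigl(n^{\eta}D+n^{1-\delta-\eta}+n^{1-2\delta+\eta}+n^{\delta}\bigr)
\end{equation}
rounds, and MST in $\tO(\sqrt n)$ additional rounds. The two middle terms have geometric mean $n^{1-3\delta/2}$. So however small $D$ is, this bound is linear in $n$ at $\tO(n)$ messages, and it reaches $\sqrt n$ only at $n^{4/3}$ messages. Both~\cite{GP} and~\cite{IKM} ask whether MST has a singularly optimal algorithm in the \KTOne{} model.

\subsection{Our Contributions and Comparison with Related Work}

Our main result (Theorem~\ref{thm:main}) is a faster construction of a better danner.
\emph{For every $\delta\in[0,1]$, in $\tO(n^{(1-\delta)/2})$ rounds and with $\tO(\min\{m,n^{1+\delta}\})$ messages, we construct w.h.p.\ a spanning subgraph with $\tO(\min\{m,n^{1+\delta}\})$ edges in which any two nodes at distance $d$ in the network are at distance at most}
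\[
d+\tO\bigl(\min\{\sqrt{d\,n^{1-\delta}},\;n^{1-\delta}\}\bigr).
\]
This implies the main theorem of~\cite{GP} and replaces its construction time by the square root. It has the following applications (Section~\ref{sec:app}).

\begin{enumerate}
\item \textbf{Leader Election, Broadcast, and ST.} With $\tO(\min\{m,n^{1+\delta}\})$ messages these problems take $\tO(D+\sqrt{Dn^{1-\delta}})$ rounds. Since $\sqrt{Dn^{1-\delta}}$ is the geometric mean of the first two terms of~\eqref{eq:IKM}, this is never worse than~\cite{IKM}. It is polynomially better when $D\le n^{1-2\delta-\Omega(1)}$, and it extends to $\delta>1/2$. For $\delta=0$ it gives $\tO(\sqrt{nD})$ rounds. To our knowledge, this is the first algorithm with $\tO(n)$ messages that runs in sublinear time on all networks of small diameter.
\item \textbf{MST and Connectivity.} The same bounds hold with $\tO(\sqrt n)$ additional rounds. We also obtain an MST algorithm with $\tO(D+\sqrt n)$ rounds and $\tO(\min\{m,nD,n^{3/2}\})$ messages that does not need to know $D$. The message bound $\tO(nD)$ follows from~\eqref{eq:IKM} for known $D\ge n^{1/3}$ and is new for smaller $D$. MST requires $\Omega(n)$ messages, and it requires $\tilde\Omega(\sqrt n)$ rounds already for $D=O(\log n)$~\cite{DasSarma}. So the question of singular optimality has a positive answer on networks of polylogarithmic diameter. We do not settle it for general $D$.
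\end{enumerate}

The table compares the bounds for polylogarithmic $D$, omitting polylogarithmic factors.
\begin{center}
\begin{tabular}{lccc}
\hline
& Broadcast rounds with & MST rounds with & MST messages with\\
& $n^{1+\delta}$ messages, $\delta\le 2/5$ & $n$ messages & $\sqrt n$ rounds\\
\hline
\cite{GP} & $n^{1-\delta}$ & $n$ & $n^{3/2}$\\
\cite{IKM} & $n^{1-3\delta/2}$ & $n$ & $n^{4/3}$\\
This paper & $n^{(1-\delta)/2}$ & $\sqrt n$ & $n$\\
\hline
\end{tabular}
\end{center}

\subsection{High-Level Overview of Approach}

This overview is informal and ignores polylogarithmic factors. Write $s=n^\delta$.

\medskip\noindent\textbf{Danner.}
The \emph{stretch} of a network edge is the distance between its endpoints in the subgraph $H$ that we build. Our goal is that, for every $t$, only $n/(st^2)$ edges have stretch above $t$. The $i$-th largest stretch is then $\sqrt{n/(si)}$, so a path of $d$ edges grows by only $\sqrt{dn/s}$. One round of random sampling achieves the goal for polylogarithmic $t$. We then double $t$ repeatedly.

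\medskip\noindent\textbf{Danner Construction.}
At scale $t$ we partition $H$ into clusters of radius about $t$. Each cluster $C$ looks for an edge that leads from deep inside $C$ to the outside. It samples the edges at a rate $q\le st^2/|C|$, arranges its nodes in layers by distance from its boundary, and cuts between two random consecutive layers. If only one sampled edge crosses the cut, an XOR of edge identifiers reveals it. So the task is to remove the sampled edges of smaller stretch from the cut.

A typical layer has $|C|/t$ nodes. Hence only $q(|C|/t)^2\le s|C|$ sampled edges of polylogarithmic stretch cross the cut, and we can afford a message over each. The difficulty lies with edges of intermediate stretch. They are rare, but their endpoints are spread over too many layers to be searched directly.

We remove them in stages. In a slab of $t/g$ layers, every node can afford $g$ words. If we hash the \emph{nodes} into $g$ groups, the edges fall into about $g^2$ buckets, of which each node touches only $g$. This lets us recover about $g^2$ edges leaving the slab. The invariant at smaller scales says that about $g^2$ sampled edges of stretch above $t/g^2$ cross a typical cut. So once the edges of stretch up to $t/g^2$ have been removed from both faces of a slab, we can remove those of stretch up to $t/g$ from its lower face. Each stage doubles the number of cuts that the previous stage must prepare. But each stage also takes a square root of $g$, so there are only $O(\log\log n)$ stages and $O(\log n)$ cuts.

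A slab need not be connected, and sending $g^2$ words over every edge of the cluster tree would cost too much. We therefore add up the sketches along nested random partitions and send only nonzero entries. The two contributions of an edge then usually cancel close to its endpoints.

\medskip\noindent\textbf{Danner Applications.}
As in~\cite{GP}, we run known algorithms on $H$ to obtain a leader and a shallow spanning tree. This tree then carries the communication needed for MST.

\subsection{Other Related Work}

Several of our ingredients come from earlier work. Finding outgoing edges by cancellation is the graph sketching technique of~\cite{AGM,KKT}. Izumi et al.~\cite{IKM} already combine a low-diameter decomposition of a sampled subgraph, direct inspection of cluster boundaries, and sketches for the remaining outgoing edges. Our first step is a one-round variant of their degree-adaptive clustering and sampling. They use a single decomposition scale and recover $\tO(s)$ hidden edges per cluster, which leads to the third term of~\eqref{eq:IKM}.

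Filtser, Kapralov, and Nouri~\cite{FKN} sketch random induced subgraphs in their spanner constructions for streams and simultaneous communication, and our buckets use the same device. Our quadratic invariant parallels their proof that a spectral sparsifier has stretch $\tO(\sqrt m)$. Nested random partitions go back to Bartal~\cite{Bartal}. Lemma~\ref{lem:sampling} is a standard sampling argument, as in~\cite{LMSV}, applied to the greedy spanner~\cite{ADDJS}. What is new here is the staged clearing of cuts, its implementation with few messages, and the induction over scales that it makes possible.

With unbounded message size, singularly optimal algorithms for global problems are known~\cite{DPRS}. Ji and Pemmaraju~\cite{JP} improve the trade-off of~\cite{GP} in the stronger $\mathrm{KT}_2$ model. Dufoulon, Moses, and Pandurangan~\cite{DMP} spread a rumor in $\tO(D+\sqrt n)$ gossip rounds with small messages. In that model every node may communicate in every round.

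\section{Preliminaries}

\subsection{Notation and Definitions}

The network is a connected simple graph $G=(V,E)$. For $S\subseteq V$, let $\partial S$ be the set of edges of $G$ with exactly one endpoint in $S$. For a subgraph $H$, we write $d_H$ for hop distance (possibly infinite), $B_H(u,r)$ for the set of nodes within distance $r$ of $u$, and $H[S]$ for the subgraph induced by $S$. The \emph{stretch} of $e=\{u,v\}\in E$ in a spanning subgraph $H$ is $\sigma_H(e)=d_H(u,v)$. For real $r$ we put
\[
m_H(r)=|\{e\in E:\sigma_H(e)>r\}|.
\]
Following~\cite{GP}, $H$ is an \emph{additive $\beta$-danner} if $\diam(H)\le D+\beta$.

Let $\lambda=\lceil\log_2 n\rceil$. The letter $c$ denotes a large constant that controls the failure probability. We assume that $n$ exceeds a suitable constant, since otherwise we can take $H=G$.

\subsection{Model}

We use the model of~\cite{GP}. All nodes start together and proceed in synchronous rounds. In a round, a node may send $O(\log n)$ bits, a \emph{word}, over each incident edge. Identifiers are distinct, and both identifiers and edge weights fit in a word. A node knows $n$, its own identifier, its neighbors' identifiers, and the weights of its edges. Randomness is private. Both endpoints of an edge $e$ can compute its identifier $\id(e)$, a positive integer obtained by concatenating their identifiers in increasing order.

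\subsection{Underlying Algorithms}

We use $k$-wise independent hash functions on identifiers whose range has size a power of two. Such a function is described by $O(k)$ words. For $q=2^{-i}$, a \emph{$k$-wise independent sample of rate $q$} is the set of edges that such a function with range size $2^i$ maps to zero. A node that knows the function knows which of its edges are sampled.

We need the decomposition of Miller, Peng, and Xu~\cite{MPX} in the following form. We recall the argument for completeness.

\begin{theorem}\label{thm:partition}
For a subgraph $X$ of $G$ and $1\le r\le n$, the algorithm $\mathrm{Partition}(X,r)$ divides $V(X)$ into clusters, each with a rooted spanning tree in $X$ of depth at most $c_1r\lambda$, where $c_1$ is a constant. It uses $O(r\lambda)$ rounds and $O(|E(X)|)$ messages, and each node learns the clusters of its neighbors in $X$. For every node $u$ and integer $k\ge1$, the ball $B_X(u,k)$ meets more than one cluster with probability at most $k/(4r)$.
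\end{theorem}
\begin{proof}
Let $\beta=1/(16r)$ and $R=\lceil (c\ln n)/\beta\rceil$. Each node $v$ draws an integer $\xi_v\ge0$ with $\Pr[\xi_v\ge i]=(1-\beta)^i$ and is scheduled to start a flood at time $R-\min\{\xi_v,R\}$. A node joins and forwards only the first flood that reaches it, possibly its own, with ties broken by source identifier.

Without the truncation at $R$, node $u$ joins the source $v$ that maximizes $\xi_v-d_X(u,v)$. Condition on this source and on all other values. By memorylessness, $v$ leads all other sources by more than $2k$ with probability at least $(1-\beta)^{2k+1}\ge1-3k\beta$, and then all of $B_X(u,k)$ joins $v$. The truncation matters with probability at most $n^{1-c}\le\beta$.
\end{proof}

The next two results are used only in Section~\ref{sec:app}.

\begin{theorem}[{\cite[Corollary 4.2]{KPPRT}}]\label{thm:LE}
A connected network $X$ can elect a leader in $O(\diam(X))$ rounds with $\tO(|E(X)|)$ messages, w.h.p.
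\end{theorem}

\begin{theorem}[{\cite{KKT}; \cite[Sections 2.3 and 4.2]{GP}}]\label{thm:known}
Assume distinct edge weights. The following hold w.h.p.
\begin{enumerate}
\item[(a)] The algorithm FindMin lets a coordinator find the lightest edge in $\partial S$, or learn that there is none, in $\tO(1)$ steps. In a step, the coordinator sends a common word to the nodes of $S$ and receives the XOR of their one-word replies.
\item[(b)] For $1\le R\le n$, Controlled-GHS with FindMin partitions $V$ into $O(n/R)$ rooted subtrees of the MST, each of diameter $O(R)$, in $\tO(R)$ rounds with $\tO(n)$ messages.
\end{enumerate}
\end{theorem}

\section{Distributed Danner Construction}\label{sec:danner}

Fix $\delta\in[0,1]$ and put
\[
s=n^\delta,\qquad N=n^{1-\delta},\qquad A=N\lambda^{12},\qquad K=\lambda^{12}.
\]
Let $L$ be the smallest power of two that is at least $16\lambda^2$. We do not optimize logarithmic factors. The construction is Algorithm~\ref{alg:main}. Its main subroutine is a \emph{trial}, in which a cluster outputs at most one edge. We specify trials in Algorithm~\ref{alg:trial}, after analyzing Step~1.

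\begin{algorithm}[ht]
\caption{Distributed Danner Construction}\label{alg:main}
Start with $H=(V,\emptyset)$. A node that adds an edge informs the other endpoint.
\begin{enumerate}
\item Each node $v$ makes the following choices, all independently.
\begin{enumerate}
\item With probability $\min\{1,c\lambda/\deg(v)\}$, it adds all its edges to $H$.
\item It adds each of its edges with probability $\min\{1,c\lambda/\deg(v)\}$.
\item It adds each of its edges with probability $\min\{1,s/\deg(v)\}$.
\end{enumerate}
\item For $t=2^9L,\,2^{10}L,\dots$, as long as $t\le\sqrt A$, execute \emph{phase $t$}:
\begin{enumerate}
\item Repeat $c\lambda$ times: run $\mathrm{Partition}(H,t)$, and let all clusters in parallel perform $K$ independent trials each.
\item Add to $H$ all edges output by the trials of this phase.
\end{enumerate}
\end{enumerate}
\end{algorithm}

Both steps rely on the following lemma. It says that a random edge set which is likely to hit every large set leaves few edges of large stretch.

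\begin{lemma}\label{lem:sampling}
Fix a spanning subgraph $H$, a set $Z$ of $k\ge1$ nodes, and a set $E'\subseteq E$ of edges whose endpoints are all within distance $r\ge1$ of $Z$ in $H$. Let $p>0$, and let $R\subseteq E$ be a random set with $\Pr[R\cap U=\emptyset]\le e^{-p|U|}$ for every $U\subseteq E'$. Then w.h.p.\ at most $O(k\lambda/p)$ edges of $E'$ have stretch above $8r\lambda$ in $H\cup R$.
\end{lemma}
\begin{proof}
Map each endpoint to a nearest node of $Z$, and view $E'$ as a multigraph on $Z$. For $F\subseteq E'$, let $U(F)$ be the set of edges of $E'$ whose ends are at distance more than $2\lambda$ in $(Z,F)$. At most $n^{4k}$ sets $F$ have $|F|\le2k$. By a union bound, w.h.p.\ $R$ meets $U(F)$ for every such $F$ with $|U(F)|>(4k+c)(\ln n)/p$.

Now build $F$ greedily: scan $R\cap E'$ and add an edge if its ends are currently at distance more than $2\lambda$. Then $R\cap U(F)=\emptyset$, and $(Z,F)$ has no cycle of length at most $2\lambda+1$. If $|F|>2k$, this graph has a subgraph of minimum degree at least three, in which a ball of radius $\lambda$ has more than $2^\lambda\ge n$ nodes. Hence $|F|\le2k$, and so $|U(F)|=O(k\lambda/p)$. Every other edge of $E'$ has stretch at most $2\lambda+2r(2\lambda+1)\le8r\lambda$ in $H\cup F$.
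\end{proof}

\begin{lemma}\label{lem:initial}
After Step~1, w.h.p.\ $|E(H)|=\tO(ns)$ and $m_H(L)=O(N\lambda^3)$.
\end{lemma}
\begin{proof}
Give each node $v$ a uniform rank $\rho_v\in[0,1]$, and let it add its edges in Step~1(a) exactly when $\rho_v\le c\lambda/\deg(v)$. For a power of two $d\le n$, let $Z_d=\{v:\rho_v\le c\lambda/d\}$. By a Chernoff bound, w.h.p.\ $|Z_d|=O(n\lambda/d)$. The nodes of degree in $[d,2d)$ that add edges in Step~1(a) lie in $Z_d$, so this step adds $O(n\lambda^2)$ edges. Chernoff bounds also show that Steps~1(b) and~1(c) add $\tO(ns)$ edges.

Consider a node $u$. Suppose that at least half of its neighbors have degree at most $2\deg(u)$. Then w.h.p.\ one of them has rank at most $c\lambda/(2\deg(u))$. This neighbor adds its edge to $u$ in Step~1(a), and it lies in $Z_d$ for all $d\le\deg(u)$. In the other case, w.h.p.\ Step~1(b) joins $u$ to a neighbor of degree above $2\deg(u)$. Degrees can double at most $\lambda$ times. So after Steps~1(a) and~1(b), every node of degree at least $d$ is within distance $\lambda+1$ of $Z_d$.

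Condition on these two steps. Let $E'$ be the set of edges whose smaller endpoint degree lies in $[d,2d)$. If $s\ge2d$, Step~1(c) adds all of them. Otherwise it adds each independently with probability at least $p=s/(2d)$. By Lemma~\ref{lem:sampling}, only $O(|Z_d|\lambda/p)=O(N\lambda^2)$ of them then have stretch above $8(\lambda+1)\lambda\le L$. Summing over $d$ proves the lemma.
\end{proof}

Put $\Gamma=8c_1\lambda^2$. We will show that phase $t$ starts with the invariant
\begin{equation}\label{eq:inv}
m_H(r)\le A/r^2\qquad\text{for all real } r\in[L,\Gamma t].
\end{equation}
For $t=2^9L$ it follows from Lemma~\ref{lem:initial}, since then $(\Gamma t)^2=O(\lambda^8)$. Through Lemma~\ref{lem:cost}, we fix a phase $t$ and the graph $H$ at its start, and we assume~\eqref{eq:inv}.

Call an edge \emph{short} if $\sigma_H(e)\le L$ and \emph{long} otherwise. Let $\bar\sigma(e)=\min\{\sigma_H(e),t\}$. Grouping the long edges by the interval $(2^iL,2^{i+1}L]$ that contains $\bar\sigma(e)$ gives
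\begin{equation}\label{eq:energy}
\sum_{e\text{ long}}\bar\sigma(e)^2\le\sum_{i\ge0:\,2^iL<t}(2^{i+1}L)^2\,m_H(2^iL)\le4A\lambda .
\end{equation}
For a cluster $C$, let $E_C$ be the set of long edges with an endpoint in $C$, and define
\[
\ell_C=\sum_{e\in E_C}\bar\sigma(e),\qquad
\mu_C=\frac{|C|}{st^2}+\sum_{e\in E_C}\frac{\bar\sigma(e)^2}{t^2}.
\]
We call $\mu_C$ the \emph{load} of $C$. Note that $\mu_C\le n^2$. These quantities appear only in the analysis. By~\eqref{eq:energy}, every partition satisfies
\begin{equation}\label{eq:totals}
\sum_C\ell_C\le8A\lambda,\qquad\sum_C\mu_C\le 9A\lambda/t^2 .
\end{equation}

\medskip\noindent\textbf{A trial.}
Fix a cluster $C$. The \emph{height} of $v\in V$ is $x(v)=\min\{t,d_H(v,V\setminus C)\}$, so nodes outside $C$ have height zero. The nodes of $C$ compute their heights by $t$ rounds of breadth-first search in $H[C]$, started from the nodes with an $H$-neighbor outside $C$. The \emph{span} of $e=\{u,v\}$ is $\spn(e)=|x(u)-x(v)|$. The triangle inequality gives $\spn(e)\le\bar\sigma(e)$. An edge \emph{crosses} an integer $\tau$ if exactly one of its endpoints has height at least $\tau$. Thus $e$ crosses exactly $\spn(e)$ integers. A \emph{target} of $C$ is an edge that joins a node of height $t$ to a node outside $C$.

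Write $t/L=2^a$, where $9\le a\le\lambda$. Define
\[
g_j=2^{\lceil a/2^j\rceil},\qquad w_j=t/g_j\qquad(0\le j\le J),
\]
where $J\ge1$ is the first index with $g_J\le256$. Then $w_0=L$ and $a/2^J>4$. It follows that
\begin{equation}\label{eq:scales}
2^J\le\lambda,\qquad g_J\ge32,\qquad 2g_j\le g_{j-1}\le g_j^2\le t\ \ (1\le j\le J),\qquad\sum_jw_j\le t/16 .
\end{equation}
A trial picks a uniform $\theta\in\{t/4,\dots,t/2-1\}$ and uses the sets of \emph{thresholds}
\[
\Theta_J=\{\theta\},\qquad\Theta_{j-1}=\Theta_j\cup\{\tau+w_j:\tau\in\Theta_j\}.
\]
We have $\sum_j|\Theta_j|\le2\lambda$. Each threshold is $\theta$ plus a fixed offset in $[0,t/16]$, so for every edge $e$,
\begin{equation}\label{eq:cross}
\Pr[e\text{ crosses a threshold in }\Theta_j]\le4|\Theta_j|\spn(e)/t .
\end{equation}
For $\tau\in\Theta_j$ define the \emph{slab} and the \emph{window}
\[
S(j,\tau)=\{v:\tau\le x(v)<\tau+w_j\},\qquad W(j,\tau)=\{v:|x(v)-\tau|\le2w_j\}.
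\]
A node $v$ is \emph{eligible} for $(j,\tau)$ if $|x(v)-\tau|\le w_j$. Slab nodes are eligible, and the short edges of an eligible node lie inside the window because $L\le w_j$. By~\eqref{eq:scales}, all heights in a window lie strictly between $0$ and $t$. Hence windows are contained in $C$ and contain no endpoint of a target.

A trial maintains a set of \emph{live} edges. A node \emph{probes} a live edge by sending a message over it, tagged with the identifier of its cluster root. The edge then ceases to be live. Probes from other clusters are ignored. So each node of $C$ always knows its live edges, and trials in different clusters are independent.

Given a function $h:V\to\{1,\dots,g\}$, the \emph{bucket} of an edge $\{u,v\}$ is the unordered pair $\{h(u),h(v)\}$. There are at most $g^2$ buckets, and the edges at one node occupy at most $g$ of them. For $S\subseteq C$ and $Y\subseteq E$, an edge of $Y\cap\partial S$ is \emph{isolated} if no other edge of $Y\cap\partial S$ has its bucket. The subroutine $\mathrm{Isolate}(S,Y,h)$, described next, reports the isolated edges. Part of its message cost is random and is measured by a quantity that we call its \emph{charge}. Let $Q=\{2^{-i}:0\le i\le3\lambda\}$.

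\begin{algorithm}[ht]
\caption{A Trial in Cluster $C$}\label{alg:trial}
The root of $C$ makes its random choices independently and broadcasts them on the cluster tree. The trial is aborted, without output, if its total charge is about to exceed $n\lambda^{23}$.
\begin{enumerate}
\item The root picks $\theta$, a uniform rate $q\in Q$, and a $c\lambda$-wise independent sample of rate $q$. The sampled edges are live. Abort if $q>st^2/|C|$, or if $|W(j,\tau)|>\lambda^2|C|/g_j$ for some $j$ and $\tau\in\Theta_j$. These sizes are computed by convergecast.
\item For each $\tau\in\Theta_0$, every node of $S(0,\tau)$ probes all its live edges.
\item For $j=1,\dots,J$, and for each $\tau\in\Theta_j$, repeat the following $\lambda^3$ times.
\begin{enumerate}
\item The root picks a uniform $p\in Q$, a pairwise independent sample of rate $p$, and a $4$-wise independent $h:V\to\{1,\dots,g_j\}$. Let $Y$ be the set of live edges in this sample.
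\item Run $\mathrm{Isolate}(S(j,\tau),Y,h)$. Each reported edge is probed by its endpoint in the slab.
\item An eligible node that is incident to $z$ of the edges just probed in (b) probes all its live edges with probability $z/g_j$.
\end{enumerate}
\item Each node of height at least $\theta$ forms the XOR of the identifiers of its live edges. The root collects the XOR of these values and broadcasts it. If it identifies an edge incident to $C$, that edge is the output.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:isolate}
Let $S\subseteq C$ consist of nodes of height at least $t/4$. Suppose that each of them knows its edges in $Y$ and the function $h:V\to\{1,\dots,g\}$, where $g^2\le t$. There is an algorithm $\mathrm{Isolate}(S,Y,h)$ that reports at most one edge per bucket, and w.h.p.\ reports exactly the isolated edges, each to its endpoint in $S$. It takes $\tO(t)$ rounds and $\tO(|C|+|E(H[C])|+\chi)$ messages, where the charge $\chi$ satisfies
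\[
\E[\chi]=O\bigl(\lambda\,(t\,|Y\cap\partial S|+gL|S|+\ell_C)\bigr).
\]
The charge is incurred in $O(\lambda)$ portions, and the cluster learns each portion before incurring it.
\end{lemma}
\begin{proof}
The root broadcasts a uniform element $\zeta$ of a field of characteristic two whose size is a sufficiently large polynomial in $n$. The \emph{code} of an edge $e$ is $(\id(e),\zeta^{\id(e)})$. Codes are added componentwise, with XOR in the first component. For $X\subseteq C$, let $y(X)$ be the vector, indexed by buckets, to which each $u\in S\cap X$ adds the code of each of its edges in $Y$ at that edge's bucket. Only edges with exactly one endpoint in $S\cap X$ contribute to $y(X)$. Let $\|y(X)\|_0$ be the number of nonzero entries.

\emph{Aggregation.} Write $t=2^I$ and set $\mathcal P_I=\{C\}$. For $i=I-1,\dots,1$, obtain $\mathcal P_i$ by running $\mathrm{Partition}(H[X],2^i)$ with fresh randomness in every $X\in\mathcal P_{i+1}$. Let $\mathcal P_0$ consist of singletons.

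We process the levels $i=0,\dots,I-1$ in order. At the start of level $i$, the root of each $X\in\mathcal P_i$ holds $y(X)$. The cluster first computes
\[
\chi_i=2^i\sum_{X\in\mathcal P_i}\|y(X)\|_0
\]
on its tree. The charge is $\chi=\sum_i\chi_i$. The vectors are then added along the trees of the parts of $\mathcal P_{i+1}$, whose depth is at most a known $R=O(2^i\lambda)$. A non-root node at depth $d$ sends entry number $b$ of its subtree sum in round $R-d+b$, and stays silent if that entry is zero. Every message lies on the path from a nonzero input entry to a root. So level $i$ uses $O(\lambda\chi_i)$ such messages and $O(t\lambda+g^2)$ rounds.

\emph{Reporting.} The root of $C$ accepts an entry $(\alpha,\phi)$ of $y(C)$ if $\phi=\zeta^\alpha$. For each accepted entry, $\alpha$ is sent back along the messages of that bucket, in the time-reversed schedule. This at most doubles the cost. A node of $S$ that receives the identifier of one of its $Y$-edges in that bucket takes this edge as reported.

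Fix the partitions. Every partial sum is the sum of the codes of some edge set that does not depend on $\zeta$. If this set is nonempty, its second component $\phi$ is a nonzero polynomial in $\zeta$ of degree $n^{O(1)}$. If the set is not a singleton, then $\phi-\zeta^\alpha$ is a nonzero polynomial. There are polynomially many partial sums, so w.h.p.\ none of these polynomials vanishes at $\zeta$. The root then accepts exactly the isolated edges. An isolated edge contributes to every partial sum on the route from its endpoint in $S$ to the root. So all messages on this route were sent, and the reply reaches that endpoint.

\emph{Expected charge.} Let $u\in S$ and $1\le k<t/4$. Then $B_H(u,k)\subseteq C$. As long as this ball lies in a part $X$, it is also the ball of radius $k$ in $H[X]$. Summing the bounds of Theorem~\ref{thm:partition} over the levels gives
\begin{equation}\label{eq:ball}
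\Pr[B_H(u,k)\text{ meets two parts of }\mathcal P_i]\le k/2^i ,
\end{equation}
which holds trivially for $i=0$. The edges that contribute to some $y(X)$ with $X\in\mathcal P_i$ are of three kinds.
\begin{itemize}
\item Edges of $Y\cap\partial S$. Each accounts for at most one nonzero entry.
\item Short edges inside $S$ that $\mathcal P_i$ separates. A node $u$ has such an edge only if $B_H(u,L)$ meets two parts, and all edges of $u$ occupy at most $g$ buckets. By~\eqref{eq:ball}, these edges account for at most $gL|S|/2^i$ entries in expectation.
\item Long edges inside $S$ that $\mathcal P_i$ separates. Each accounts for at most two entries. A long edge $e$ inside $S$ is separated with probability at most $4\bar\sigma(e)/2^i$. This follows from~\eqref{eq:ball} if $\sigma_H(e)<t/4$, and from $2^i\le t$ otherwise.
\end{itemize}
Hence $\E[\chi_i]\le t|Y\cap\partial S|+gL|S|+8\ell_C$, and there are at most $\lambda$ levels.
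\end{proof}

Isolation alone does not clear a slab, because many of its outgoing edges may share an endpoint and so compete for only $g$ buckets. Step~3(c) handles this case.

\begin{lemma}\label{lem:clear}
Consider the $\lambda^3$ repetitions of Step~3 for one pair $(j,\tau)$, ignoring the limit on the charge. Suppose that at most $g_j^2/4$ edges of $\partial S(j,\tau)$ are live before them. Then w.h.p.\ no live edge of span at most $w_j$ crosses $\tau$ after them.
\end{lemma}
\begin{proof}
Write $g=g_j$ and $S=S(j,\tau)$. Let $e=\{u,v\}$ cross $\tau$ and have span at most $w_j$. Then $e\in\partial S$, and both endpoints are eligible. Condition on the history before a repetition in which $e$ is still live. Let $F$ be the current set of live edges in $\partial S$, so $|F|\le g^2/4$. Assume $\deg_F(u)\ge\deg_F(v)$, and put $\Delta=\max\{g,\deg_F(u)\}$. With probability $1/|Q|$, the rate $p$ satisfies
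\[
g/(16\Delta)<p\le g/(8\Delta).
\]
Condition on this choice.

Let $f\in F$ be an edge whose endpoints both have $F$-degree at most $\Delta$. Another edge has the same bucket as $f$ with probability $1/g$ if it shares an endpoint with $f$, and with probability at most $2/g^2$ otherwise. So, given $f\in Y$, the expected number of other edges of $Y\cap F$ in its bucket is at most
\[
p\left(\frac{2\Delta}{g}+\frac{2|F|}{g^2}\right)\le\frac14+\frac1{16}<\frac12 .
\]
Thus $f$ is isolated with probability at least $p/2>g/(32\Delta)$.

If $\deg_F(u)\le g$, then $e$ itself is isolated with probability at least $1/32$. Otherwise $\deg_F(u)=\Delta>g$. At most $2|F|/g\le\Delta/2$ nodes have $F$-degree above $\Delta$, so the previous paragraph applies to at least $\Delta/2$ edges at $u$. The number $z\le g$ of isolated edges at $u$ therefore has expectation at least $g/64$. Hence $u$ probes all its live edges with probability at least $1/64$, up to the negligible error of Isolate.

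In both cases the repetition probes $e$ with probability $\Omega(1/\lambda)$. So $e$ survives all repetitions with probability $e^{-\Omega(\lambda^2)}$. A union bound over the edges completes the proof.
\end{proof}

We can now show that a trial finds each target with probability roughly inverse to the load.

\begin{lemma}\label{lem:trial}
A trial in $C$ has the following properties.
\begin{enumerate}
\item[(a)] Given $q$ and the sample of Step~1, its expected total charge is $O(\lambda^9(|C|+\ell_C))$, with or without the limit on the charge.
\item[(b)] It outputs any given target of $C$ with probability $\Omega(1/(\lambda^3\mu_C))$.
\end{enumerate}
\end{lemma}
\begin{proof}
We make two observations. First, an edge of span at most $w_0=L$ that crosses $\tau\in\Theta_0$ has its higher endpoint in $S(0,\tau)$. So no such edge is live after Step~2. Second, for $j\ge1$ and $\tau\in\Theta_j$, every edge of $\partial S(j,\tau)$ crosses $\tau$ or $\tau+w_j$, and both thresholds lie in $\Theta_{j-1}\subseteq\Theta_0$.

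(a) By these observations, in every call of Isolate the set $Y\cap\partial S$ consists of edges of $E_C$ that cross a threshold in $\Theta_0$. By~\eqref{eq:cross}, the expected number of such edges is at most $4\lambda\ell_C/t$. If the trial passes Step~1, every call also has $g|S|\le\lambda^2|C|$. There are at most $2\lambda^4$ calls, and by Lemma~\ref{lem:isolate} each has expected charge $O(\lambda^5|C|+\lambda^2\ell_C)$. The limit can only reduce the charge.

(b) Let $e$ be a target. It is long and has $\bar\sigma(e)=t$, so $1\le\mu_C\le n^2$. Hence $Q$ contains a rate $q^*$ with
\[
\frac1{2\lambda^2\mu_C}<q^*\le\frac1{\lambda^2\mu_C}\le\frac{st^2}{|C|}.
\]
With probability $q^*/|Q|=\Omega(1/(\lambda^3\mu_C))$, Step~1 chooses $q=q^*$ and samples $e$. Condition on this event. Every other edge is still sampled with probability $q$, and $\theta$ is still uniform. We show that the trial outputs $e$ with conditional probability $1-O(1/\lambda)$. Run it without the limit on the charge, and consider three kinds of bad events.

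\emph{The charge exceeds the limit.} By (a) and~\eqref{eq:totals}, the expected charge is $O(n\lambda^{22})$. By Markov's inequality, this event has probability $O(1/\lambda)$.

\emph{Some window is too large.} A node of $C$ lies in a given window of stage $j$ with probability at most $(4w_j+1)/(t/4)\le20/g_j$. So each of the at most $2\lambda$ windows fails the test in Step~1 with probability at most $20/\lambda^2$.

\emph{Too many edges cross.} For $0\le j\le J$, let $X_j$ count the edges other than $e$ that are sampled in Step~1, have span above $w_j$, and cross a threshold in $\Theta_j$. An edge $f$ of span above $w_j$ lies in $E_C$ and satisfies $\spn(f)/t\le g_j(\spn(f)/t)^2$. Thus~\eqref{eq:cross} gives
\[
\E[X_j]\le4q|\Theta_j|\,g_j\sum_{f\in E_C}\frac{\bar\sigma(f)^2}{t^2}\le\frac{4|\Theta_j|\,g_j}{\lambda^2}.
\]
So the probability that $X_j\ge g_j/256$ for some $j$ is at most $1024\sum_j|\Theta_j|/\lambda^2=O(1/\lambda)$.

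Suppose that no bad event occurs, and that the conclusion of Lemma~\ref{lem:clear} holds whenever its hypothesis does. We claim that after stage $j$, no live edge of span at most $w_j$ crosses a threshold in $\Theta_j$. Here stage $0$ is Step~2, for which the claim is the first observation. Let $j\ge1$ and $\tau\in\Theta_j$. By the second observation and induction, every live edge of $\partial S(j,\tau)$ has span above $w_{j-1}$ and crosses a threshold in $\Theta_{j-1}$. None of these edges is $e$, which has no endpoint in a window. So their number is at most $X_{j-1}<g_{j-1}/256\le g_j^2/4$, and Lemma~\ref{lem:clear} gives the claim.

Since $g_J\le256$, we have $X_J=0$. Together with the claim for $j=J$, this shows that no live edge other than $e$ crosses $\theta$ in Step~4. The edge $e$ does cross $\theta$, and it is still live because only nodes in windows probe. All other identifiers cancel, and the output is $e$.
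\end{proof}

The next lemma carries the invariant from one phase to the next.

\begin{lemma}\label{lem:phase}
W.h.p., the graph $H'$ at the end of phase $t$ satisfies $m_{H'}(r)\le A/r^2$ for all $r\in[L,2\Gamma t]$.
\end{lemma}
\begin{proof}
Adding edges never increases stretch. By~\eqref{eq:inv}, it therefore suffices to show that $m_{H'}(\Gamma t)\le A/(2\Gamma t)^2$.

Call an edge \emph{deep} for a partition if each endpoint has height $t$ in its own cluster. By Theorem~\ref{thm:partition} with $k=r=t$, an edge is deep with probability at least $1/2$. So w.h.p.\ every edge is deep for one of the $c\lambda$ partitions. A deep edge inside a cluster has stretch at most $2c_1t\lambda\le\Gamma t$. A deep edge between two clusters is a target of both.

Fix one partition, and let $R$ be the set of edges output by its trials. For a power of two $M\in[1,n^2]$, let $E'$ be the set of deep edges between two clusters the smaller of whose loads lies in $[M,2M)$. Assume that $E'$ is nonempty. Let $Z$ be the set of roots of the clusters of load at least $M$. All endpoints of edges in $E'$ are within distance $c_1t\lambda$ of $Z$, and $|Z|\le9A\lambda/(Mt^2)$ by~\eqref{eq:totals}.

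Let $U\subseteq E'$. Assign each edge of $U$ to one of its two clusters that has load below $2M$, and let $U_C$ be the set assigned to $C$. A trial outputs at most one edge, so the events of Lemma~\ref{lem:trial}(b) for different targets are disjoint. Hence a trial in $C$ hits $U_C$ with probability at least $\varepsilon|U_C|/(\lambda^3M)$, for a constant $\varepsilon>0$. All trials are independent, so
\[
\Pr[R\cap U=\emptyset]\le\prod_C\Bigl(1-\frac{\varepsilon|U_C|}{\lambda^3M}\Bigr)^{K}\le e^{-p|U|},\qquad\text{where } p=\frac{\varepsilon K}{\lambda^3M}.
\]
By Lemma~\ref{lem:sampling}, w.h.p.\ only $O(|Z|\lambda/p)=O(A\lambda^5/(Kt^2))$ edges of $E'$ have stretch above $8c_1t\lambda^2=\Gamma t$ in $H'$. We sum over the $O(\lambda)$ values of $M$ and the $c\lambda$ partitions. This gives
\[
m_{H'}(\Gamma t)=O\Bigl(\frac{A\lambda^7}{Kt^2}\Bigr)=O\Bigl(\frac{A}{\lambda^5t^2}\Bigr),
\]
with a constant that does not depend on the phase. Since $\Gamma^2=O(\lambda^4)$, this is at most $A/(2\Gamma t)^2$ for large $n$.
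\end{proof}

\begin{lemma}\label{lem:cost}
Phase $t$ takes $\tO(t)$ rounds and adds $\tO(n)$ edges. W.h.p.\ it uses $\tO(|E(H)|+\min\{m,ns\})$ messages.
\end{lemma}
\begin{proof}
The phase consists of $\tO(1)$ operations of $\tO(t)$ rounds each. Each operation gets a time slot whose length depends only on $n$ and $t$, so the clusters stay synchronized. A trial outputs at most one edge, which bounds the number of added edges.

For the messages, it suffices to consider one partition and one trial in each of its clusters. The partitions, heights, broadcasts, and convergecasts on the cluster trees use $\tO(n+|E(H)|)$ messages. This leaves the charges and the probes.

The charges incurred by different clusters are independent and lie in $[0,n\lambda^{23}]$. Their expected sum is $O(n\lambda^{22})$ by Lemma~\ref{lem:trial}(a) and~\eqref{eq:totals}. By a Chernoff bound, their sum is $O(n\lambda^{24})$ w.h.p.

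Each endpoint probes an edge at most once. So there are at most $2m$ probes, and at most $2m_H(L)=\tO(n)$ of them use long edges. It remains to show that a cluster $C$ that passes Step~1 probes $\tO(s|C|)$ short edges w.h.p.

The short edges probed in Step~2 are sampled edges inside the windows $W(0,\tau)$. Given $q$ and $\theta$, the number $X$ of sampled edges inside one such window has expectation at most
\[
q\,|W(0,\tau)|^2\le\frac{st^2}{|C|}\Bigl(\frac{\lambda^2L|C|}{t}\Bigr)^2=\lambda^4L^2s|C|=:\nu .
\]
For $k=c\lambda$, the $k$-wise independence gives $\E\bigl[\binom Xk\bigr]\le\nu^k/k!$. By Markov's inequality, $\Pr[X\ge2\nu+k]\le2^{-k}$.

One execution of Step~3(b) probes at most $g_j|S(j,\tau)|\le\lambda^2|C|$ edges. It also probes at most $g_j^2$ edges, so the probabilities in Step~3(c) sum to at most $2g_j$. Hence w.h.p.\ $O(g_j+\lambda)$ nodes act in Step~3(c). Each of them has at most $|W(j,\tau)|\le\lambda^2|C|/g_j$ short edges, for a total of $\tO(|C|)$.
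\end{proof}

It remains to turn the bound on stretches into a bound on distances.

\begin{theorem}\label{thm:main}
For every connected graph $G$ and every $\delta\in[0,1]$, Algorithm~\ref{alg:main} runs in $\tO(n^{(1-\delta)/2})$ rounds. W.h.p.\ it uses $\tO(\min\{m,n^{1+\delta}\})$ messages and computes a spanning subgraph $H$ with $\tO(\min\{m,n^{1+\delta}\})$ edges such that, for all $u,v\in V$,
\[
d_H(u,v)\le d_G(u,v)+\tO\Bigl(\min\Bigl\{\sqrt{d_G(u,v)\,n^{1-\delta}},\;n^{1-\delta}\Bigr\}\Bigr).
\]
In particular, $H$ is an additive $\tO(\min\{\sqrt{Dn^{1-\delta}},\,n^{1-\delta}\})$-danner.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:initial} and~\ref{lem:phase}, w.h.p.\ every phase starts with~\eqref{eq:inv}. There are $O(\lambda)$ phases, each with $t\le\sqrt A=\tO(\sqrt N)$. So the bounds on rounds, messages, and edges follow from Lemmas~\ref{lem:initial} and~\ref{lem:cost}, together with $|E(H)|\le m$.

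The final graph satisfies~\eqref{eq:inv} for some $t>\sqrt A$. Then $m_H(\Gamma t)<1$, so no edge has stretch above $\Gamma t$. Hence $m_H(r)\le A/r^2$ for \emph{all} $r\ge L$. It follows that the $i$-th largest stretch of an edge of $G$ is at most $\max\{L,\sqrt{A/i}\}$.

Let $P$ be a shortest path from $u$ to $v$ in $G$, and let $k$ be the number of its edges that are missing from $H$. A node has at most three neighbors on a shortest path, so the degrees along $P$ sum to at most $3n$. By Step~1(c), both endpoints of a missing edge have degree above $s$. Therefore $k\le\min\{d_G(u,v),3N\}$. Replace each missing edge by a shortest path in $H$. The length grows by at most
\[
\sum_{i=1}^k\bigl(L+\sqrt{A/i}\bigr)\le kL+2\sqrt{Ak}=\tO(\sqrt{Nk}),
\]
where the last step uses $k\le3N$. The theorem follows from the bound on $k$.
\end{proof}

\section{Applications}\label{sec:app}

We now use Theorem~\ref{thm:main} in place of the earlier danner constructions.

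\subsection{Broadcast, Leader Election, and Spanning Tree}

We construct $H$ and elect a leader in $H$ by Theorem~\ref{thm:LE}. The leader then builds a breadth-first search tree of $H$, on which any node can broadcast. After the construction of $H$, these steps take $O(\diam(H))$ rounds and $\tO(|E(H)|)$ messages. Since $D\ge1$, the construction time is within the bound on $\diam(H)$. This proves the following theorem.

\begin{theorem}\label{thm:simple}
For every $\delta\in[0,1]$, broadcast, leader election, and spanning tree construction can be solved in $\tO(D+\sqrt{Dn^{1-\delta}})$ rounds with $\tO(\min\{m,n^{1+\delta}\})$ messages, w.h.p. The tree has depth $\tO(D+\sqrt{Dn^{1-\delta}})$. In particular, these problems can be solved in $\tO(\sqrt{nD})$ rounds with $\tO(n)$ messages.
\end{theorem}

\subsection{Minimum Spanning Tree and Connectivity}

We break ties between weights by edge identifiers. The reduction from MST to a sparse subgraph of small diameter is known; see~\cite{IKM}, which builds on~\cite{GP,GK,HHW}. We include a short version that uses Elkin's idea~\cite{Elkin} of matching the size of the fragments to the depth of the tree.

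\begin{lemma}\label{lem:mst}
Given a rooted spanning tree $T$ of depth $R_0$, an MST can be computed in $\tO(R_0+\sqrt n)$ rounds with $\tO(n)$ messages, w.h.p.
\end{lemma}
\begin{proof}
The root computes and broadcasts $R=\max\{R_0,\lceil\sqrt n\rceil\}$. Theorem~\ref{thm:known}(b) gives $O(n/R)$ \emph{base fragments} of diameter $O(R)$. The roots of all base fragments can each exchange a word with the root of $T$ using $O(n/R)\cdot R=O(n)$ messages in total. With pipelining this takes $O(R+n/R)=O(R)$ rounds. Downward messages retrace the upward paths.

We run $O(\log n)$ Bor\r{u}vka phases, in which the root of $T$ keeps track of the current fragments as unions of base fragments. It coordinates FindMin for all current fragments at once. By Theorem~\ref{thm:known}(a), one step needs an exchange as above and a broadcast and convergecast inside each base fragment. The chosen edges are announced in the same way. The inner endpoint of each chosen edge informs the outer endpoint, learns its base fragment, and reports this to the root of $T$, which then merges fragments locally. Each phase takes $\tO(R)$ rounds and $\tO(n)$ messages.
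\end{proof}

Applying Lemma~\ref{lem:mst} to the tree of Theorem~\ref{thm:simple} gives the trade-off for MST.

\begin{theorem}\label{thm:mst}
For every $\delta\in[0,1]$, an MST can be computed in $\tO(D+\sqrt n+\sqrt{Dn^{1-\delta}})$ rounds with $\tO(\min\{m,n^{1+\delta}\})$ messages, w.h.p. In particular, it can be computed in $\tO(\sqrt{nD})$ rounds with $\tO(n)$ messages.
\end{theorem}

To reach the optimal running time, we search for a suitable $\delta$ by doubling $s=n^\delta$.

\begin{corollary}\label{cor:optimal}
Without knowledge of $D$, an MST can be computed in $\tO(D+\sqrt n)$ rounds with $\tO(\min\{m,nD,n^{3/2}\})$ messages, w.h.p.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, there is a known integer $R=\tO(\sqrt n)$ such that w.h.p.\ $\diam(H)\le R$ whenever $D\le s\le\sqrt n$. For $s=1,2,4,\dots\le\sqrt n$, construct $H$ and run $\mathrm{Partition}(H,R)$ independently $c\lambda$ times. Stop when some run produces a single cluster. Since $H$ is connected w.h.p., each cluster can tell whether it is the only one by checking for an outgoing edge of $H$. So all nodes make the same decision.

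If $\diam(H)\le R$, a run produces a single cluster with probability at least $3/4$ by Theorem~\ref{thm:partition}. Hence w.h.p.\ we only try values $s\le\min\{2D,\sqrt n\}$, and the search takes $\tO(\sqrt n)$ rounds. If it succeeds, we apply Lemma~\ref{lem:mst} to the cluster tree, which has depth $\tO(\sqrt n)$. If it does not, then w.h.p.\ $D>\sqrt n/2$, and we apply Theorem~\ref{thm:mst} with $\delta=1/2$.
\end{proof}

Finally, let $G'$ be a spanning subgraph of $G$ whose edges are known to their endpoints. Make its edges lighter than all other edges. The number of components of $G'$ is then one more than the number of MST edges outside $G'$, and these edges can be counted by a convergecast.

\begin{corollary}
The connected components of a spanning subgraph can be counted, and hence its connectivity tested, within the bounds of Theorem~\ref{thm:mst} and of Corollary~\ref{cor:optimal}.
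\end{corollary}

\section{Conclusion}

We have shown that in the \KTOne{} model, $\tO(n)$ messages suffice to solve leader election, broadcast, ST, and MST in $\tO(\sqrt{nD})$ rounds. This makes MST singularly optimal on networks of polylogarithmic diameter. We prove no new lower bound. It remains open whether $\tO(n)$ messages allow broadcast in $\tO(D)$ rounds, or MST in $\tO(D+\sqrt n)$ rounds for every $D$.

Our method spends about $w^2$ messages to clear a cut between two layers of $w$ nodes, and this is the source of the square root. A natural test case is therefore a chain of densely connected layers, each with well over $\sqrt n$ nodes, together with a few edges between distant layers. Can those edges be found quickly with $\tO(n)$ messages?

\end{document}
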